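# A converse to the local Zariski–van Kampen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The method of Zariski and van Kampen presents the fundamental group of the complement of a complex hypersurface germ by meridians and conjugation relations. We prove a converse. Every group with a finite presentation of this kind, in which a power of each generator is central, is the local fundamental group of the complement of a surface germ in $\mathbb C^3$. This determines all local orbifold groups, and all fundamental groups of Milnor fibres of irreducible germs on which a meridian acts with finite order. It also gives germs with a prescribed first higher homotopy group.

*Mathematics Subject Classification 2020:* 32S55, 14F35 (Primary), 32S25, 32S50, 20F05 (Secondary).

## Introduction

Let $f$ be a reduced holomorphic germ at the origin of $\mathbb C^n$, let $X=f^{-1}(0)$, and let $B$ be a small ball. We call $\pi_1(B\setminus X)$ the *local group* of $f$. The pencil method of Zariski and van Kampen ([Za], [vK]) gives a finite presentation of this group. Its generators $g_1,\dots,g_r$ are meridians of $X$, and each relation has the form
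$$g_k=w\,g_j\,w^{-1},\tag{1}$$
where $w$ is a word in the generators. Such a presentation is called a *Wirtinger presentation*.

The method was carried over to the first non-trivial higher homotopy group by Libgober [Li], by Chéniot–Libgober [CL] and, for germs, by Libgober–Tibăr [LT]. Chéniot and Eyral [CE] introduced homotopical variation operators in order to extend it to other quasi-projective varieties. These works explain how to compute the groups of a given variety. We are concerned with the opposite question: which groups can be the outcome?

There are obstructions. If $f$ is weighted homogeneous, its local group is the fundamental group of a smooth quasi-projective variety, and such groups are very special. For an arbitrary germ, the eigenvalues of the monodromy are roots of unity. More generally, Budur and Wang [BW] proved that the cohomology jump loci of $B\setminus X$ are unions of torsion translates of subtori.

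The general existence theorems that we know of concern other objects. Kulikov [Ku] showed that a Wirtinger group in which the product of the generators is central is the group of an affine Hurwitz curve, but these curves need not be algebraic. Kapovich and Kollár [KK] realized every finitely presented group as the fundamental group of the link of an isolated singularity. There the ambient space is singular, and [BW] stresses how much more restricted the complements in a ball are. For Milnor fibres, Fernández de Bobadilla [FB] showed that the complement of any analytic germ occurs, and torsion in homology was found in [CDS] and [DS].

Our main result says that nothing is needed beyond (1) once the meridians have finite order modulo the centre.

**Theorem.** – *Let $\Gamma$ be a group with a finite Wirtinger presentation, such that a positive power of each generator is central. Then $\Gamma$ is the local group of a reduced polynomial in three variables. The isomorphism matches the conjugacy classes of the generators with those of the meridians.*

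We deduce the following statements in Section 6.

(a) The orbifold groups of hypersurface germs, obtained by killing the $N$-th powers of the meridians, are exactly the groups obtained in the same way from finite Wirtinger presentations.

(b) Every finitely presented group generated by elements of finite order is the quotient of a local group by a central subgroup.

(c) Two algebraic conditions decide whether a group with an automorphism of finite order is the fundamental group of the Milnor fibre of an irreducible germ, with the action of a meridian. Thompson's simple group $V$ occurs, and so do the groups of certain closed hyperbolic $3$-manifolds. In particular, a Milnor fibre need not have the homotopy type of a smooth quasi-projective variety.

(d) A finitely generated abelian group with an automorphism $\psi$ of finite order is the first homology group of the Milnor fibre of a reduced germ if and only if the cokernel of $\psi-1$ is torsion-free. This gives germs with prescribed $\pi_k(B\setminus X)$ for every $k\ge2$.

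We do not characterize all local groups, since meridians need not have central powers. The hypothesis on powers cannot be dropped, nor replaced by Kulikov's hypothesis (Remark 6.8).

The germ is built from clusters of $N$ sheets, one cluster for each generator. A loop around a whole cluster is central, so clusters may braid freely without creating relations. To conjugate a generator by another one, we lead a cluster between the sheets of a second cluster, along a section of a Kummer covering. The equations that keep the clusters small have high degree. They do their work near the origin only, which is why the obstructions for quasi-projective groups do not apply.

Several ideas come from elsewhere. Well-separated clusters of branch points produce free products of cyclic groups in Harbater's patching [Ha]. Relations are installed one at a time, on multiplied strands, in [Ku]. Auxiliary variables entering linearly are used in [FB].

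Section 1 gives the form of the Zariski–van Kampen theorem that we need. Section 2 describes the group of a certain kind of hypersurface in terms of "markings", and Section 3 constructs markings. The hypersurface attached to a presentation is defined in Section 4, and its group is computed in Section 5. Section 6 contains the applications.

**Notation 0.1.** – Paths are composed from left to right. Meridians and lassos are positively oriented. Homology has integer coefficients. If two elements $g,c$ of a group $\Pi$ commute, $g\wedge c\in H_2(\Pi)$ is the class of the torus that they span.

## 1. Local pencils and monodromies

Let $f(x,\tau,\eta;y)$ be a monic polynomial of degree $d$ in $y$. Its coefficients are holomorphic near the origin of $\mathbb C\times\mathbb C^q\times\mathbb C$, where $q\ge0$, and $f(0,0,0;y)=y^d$. We assume that its discriminant has the form
$$\eta^l\,\Delta_1(x,\tau,\eta),\qquad \Delta_1(x,0,0)\not\equiv0.\tag{1.1}$$

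Consider small polydiscs $D\times T\times H$ centred at the origin, with $D$ closed. We call one *adapted* if $\Delta_1(x,0,0)\ne0$ on $D\setminus\{0\}$ and $\Delta_1\neq0$ on $\partial D\times T\times H$. For a subset $Q$ of it, put
$$U_Q:=\{(x,\tau,\eta,y)\in Q\times\mathbb C\mid f\ne0\}.$$

**Lemma 1.2.** – *Let $Q=D\times T\times H$ be adapted.*

(i) *$\pi_1(U_Q)$ is the local group of $f$.*

(ii) *For $\tau$ outside a proper analytic subset of $T$, and for every disc $H'\subset H$ centred at $0$, the inclusion of $U_{D\times\{\tau\}\times H'}$ in $U_Q$ is an isomorphism on $\pi_1$.*

*Proof.* Let $Q^\circ$ be the complement of the discriminant in $Q$. Over $Q^\circ$, the space $U_Q$ is a fibre bundle with a section $y=R$, where $R$ is large. The section extends over the simply connected space $Q$. By the Zariski–van Kampen theorem, $\pi_1(U_Q)$ is the quotient of the free group of a fibre by the relations $\beta(\gamma)=\gamma$, for $\beta\in\pi_1(Q^\circ)$. The same holds for the subsets of $Q$ considered below. So it suffices to show that their loops generate $\pi_1(Q^\circ)$.

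Let $W$ be the set of $(\tau,\eta)$ with $\eta\ne0$ for which $\Delta_1$ has the largest possible number of distinct zeros in $D$. It is the complement of a proper analytic subset. The part of $Q^\circ$ above $W$ is a bundle with a section $x=x_0\in\partial D$, and its fundamental group maps onto $\pi_1(Q^\circ)$. This section extends over $T\times(H\setminus\{0\})$. Hence $\pi_1(Q^\circ)$ is generated by the loops in one disc $D\times\{w\}$, for any $w\in W$, and by one loop around $\eta=0$ in the section.

These generators can be taken in $D\times\{\tau\}\times H'$ as soon as $\{\tau\}\times H$ meets $W$. This proves (ii).

They can also be taken in any smaller adapted polydisc. Indeed, for $w$ in the smaller polydisc, all zeros of $\Delta_1(\cdot,w)$ in $D$ lie in the smaller $x$-disc. Adapted polydiscs, multiplied by discs containing the roots of $f$, form a basis of neighbourhoods of the origin. This proves (i). ∎

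Every reduced germ has an equation satisfying (1.1) with $l=0$, after a general linear change of coordinates. A braid sends each meridian of the fibre to a conjugate of a meridian. So the proof above contains the classical fact that local groups have finite Wirtinger presentations.

We shall also use the local Lefschetz theorem of Hamm and Lê.

**Theorem 1.3** (*cf.* [HL]). – *Let $f$ be a reduced germ on $\mathbb C^n$, with $n\ge4$, and let $L$ be a general hyperplane through $0$. Then the local group of $f|_L$ maps isomorphically onto that of $f$.*

The germ $f|_L$ is reduced, and its meridians are meridians of $f$.

## 2. Weighted configurations and markings

A *configuration* is a finite family $p=(p_\alpha)$ of distinct points of $\mathbb C$, with integer weights $e_\alpha\ge1$. Put
$$d:=\sum e_\alpha,\qquad h_p(y):=\prod(y-p_\alpha)^{e_\alpha},\qquad \varrho(p):=\tfrac13\min_{\alpha\ne\beta}|p_\alpha-p_\beta|.$$

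Let $0<\theta<\varrho(p)^d$. The set $\{|h_p|<\theta\}$ lies in the union of the discs of radius $\varrho(p)$ around the $p_\alpha$. By the maximum and minimum principles, it consists of one topological disc $\Omega_\alpha$ around each $p_\alpha$. By the Riemann–Hurwitz formula, $h_p$ has no critical point in $\Omega_\alpha\setminus\{p_\alpha\}$. Hence the space
$$\Phi(p):=\{(y,\eta')\in\mathbb C^2\mid |\eta'|<\theta,\ h_p(y)\ne\eta'\}$$
varies in a locally trivial way with $p$ and $\theta$. We identify $\mathbb C\setminus p$ with the slice $\eta'=0$, and take a large real number $R$ in this slice as base point.

The part of $\Phi(p)$ above $\Omega_\alpha$ is a bundle of punctured discs. Its fundamental group is infinite cyclic, generated by a meridian of the curve $h_p=\eta'$.

A *tail* is a path $\omega$ in $\mathbb C$ from $R$ to some $p_\alpha$, which meets $p$ only at its end. It defines a lasso $\gamma_\omega$ around $p_\alpha$ in $\mathbb C\setminus p$. It also defines an element $m_\omega\in\pi_1(\Phi(p))$, namely the meridian above $\Omega_\alpha$ joined to $R$ along $\omega$. A *basic system* consists of simple tails, one to each point, which meet only at $R$.

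**Lemma 2.1.** – *We have $\gamma_\omega=m_\omega^{e_\alpha}$, and $m_{\gamma\omega}=\gamma\,m_\omega\gamma^{-1}$ for every loop $\gamma$ in $\mathbb C\setminus p$. The elements $m_\omega$ of a basic system form a free basis of $\pi_1(\Phi(p))$.*

*Proof.* Above $\Omega_\alpha$, the function $h_p-\eta'$ identifies the fundamental group with $\pi_1(\mathbb C^*)$. This gives the first formula, and the second is clear.

The space $\Phi(p)$ is the union of its parts above the $\Omega_\alpha$ and of the open set $\{|\eta'|<\min(\theta,|h_p(y)|)\}$. The latter retracts onto $\mathbb C\setminus p$, and the intersections retract onto the sets $\Omega_\alpha\setminus\{p_\alpha\}$. Van Kampen's theorem therefore adjoins an $e_\alpha$-th root to each basic lasso. ∎

A *marking* of $p$ with values in a group $K$ is a homomorphism $\rho\colon\pi_1(\Phi(p))\to K$. We write $\rho(\omega)$ for $\rho(m_\omega)$.

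Over a continuous family of configurations, a family of markings is *flat* if it is invariant under transport in the bundle of the spaces $\Phi(p)$. Equivalently, $\rho(\omega)$ stays constant when $\omega$ moves continuously with $p$.

Let $E$ be a closed disc whose boundary avoids $p$. A marking is *fused in $E$* if it takes a single value on the tails that follow a given path to $\partial E$ and then remain in $E$. The choice of this path is immaterial. By Lemma 2.1, it is enough to test the condition on a system of disjoint arcs in $E$, one to each point of $p\cap E$.

Now let $p_\alpha(x)$ and $\delta(x)$ be holomorphic near a closed disc $D$. Let $S\subset D$ be the set where two of the $p_\alpha$ coincide. Assume that $S$ is finite and interior to $D$, and that
$$\text{the zeros of $\delta$ in $D$ lie in $S$, and $\delta(x)/\varrho(p(x))^d$ is bounded near each of them.}\tag{2.2}$$
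A family of markings over $D\setminus S$ is *fused at* $s\in S$ if, for $x$ near $s$, it is fused in a small disc around each of the points $p_\alpha(s)$.

**Proposition 2.3.** – *Let $H'$ be a sufficiently small disc centred at $0$, and let*
$$U:=\{(x,\eta,y)\in D\times H'\times\mathbb C\mid h_{p(x)}(y)\ne\eta\,\delta(x)\}.$$
*Then $\pi_1(U)$ is generated by the $m_\omega$. Homomorphisms $\pi_1(U)\to K$ correspond bijectively to the flat families of markings over $D\setminus S$ that are fused at every $s\in S$ with $\delta(s)\ne0$.*

*Proof.* Choose a small disc $D_s$ around each $s\in S$ with $\delta(s)\ne0$. Remove from $D$ the interiors of these discs and the zeros of $\delta$. By (2.2), if $H'$ is small, then $U$ is a fibre bundle over what remains, with fibres $\Phi(p(x))$; here $\eta'=\eta\delta(x)$. The section $(x,0,R)$ is defined on all of $D$. The group of this bundle is the semidirect product of $\pi_1(\Phi)$ and the group of the base.

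The fibre above a zero of $\delta$ is a smooth connected hypersurface of $U$. Putting it back kills its meridian, which is the loop of the section around that zero.

Now let $\delta(s)\ne0$. Over $D_s\times H'$, the polynomial $h_{p(x)}-\eta\delta(x)$ splits into factors, one for each distinct point $y_0$ among the $p_\alpha(s)$. The roots of these factors stay in disjoint small discs. So the group of the part of $U$ above $D_s$ is the free product of the groups of the factors.

By Lemma 1.2 (i) with $q=0$, the group of a factor is the local group at $(s,0,y_0)$. The hypersurface is smooth at this point, since the derivative in $\eta$ is $-\delta(s)\neq0$. Hence this group is infinite cyclic, generated by any meridian. Gluing in the part above $D_s$ therefore kills the loop of the section and imposes the fusion relations at $s$, and does nothing else.

Thus $\pi_1(U)$ is the quotient of $\pi_1(\Phi)$ by the monodromy relations and the fusion relations. ∎

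## 3. Sums of markings and Kummer markings

Fix an integer $N\ge2$ and put $\zeta:=e^{2\pi i/N}$.

For $v\in K$, every configuration has a *constant* marking, with $\rho(\omega)=v$ for all tails. We call a marking *balanced* if it sends a loop surrounding the whole configuration into the centre of $K$. A constant marking is balanced when the total weight is $N$ and $v^N$ is central.

Suppose that $p$ lies in the interiors of disjoint closed discs $E_1,\dots,E_k$. A tail is *direct* if it stays outside the discs until it enters one of them, and then remains in it.

**Lemma 3.1.** – *For each $l$, let $\rho_l$ be a balanced marking of $p\cap E_l$. There is a unique marking $\rho$ of $p$ such that $\rho(\omega)=\rho_l(\omega)$ for every direct tail ending in $E_l$.*

*Proof.* Join $R$ to the discs by disjoint arcs. Choose a basic system of direct tails running along these arcs, and define $\rho$ on it by the required formula. Then $\rho$ and $\rho_l$ agree on loops that follow the $l$-th arc and stay in $E_l$. In particular, the lassos around the discs have central images. Hence every loop outside the discs has a central image, under $\rho$ and under each $\rho_l$.

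Up to homotopy, any direct tail is obtained from a basic one by prefixing a loop in $E_l$ and then a loop outside the discs. The formula follows from Lemma 2.1. ∎

We call $\rho$ the *sum* of the $\rho_l$. Sums of flat families are flat. A sum is unchanged when the discs are shrunk, and sums are associative.

A *block* is a configuration $a,b,c,c'$, with weights $1,N-1,N,N$, together with numbers $z,z'$ such that
$$z^N=\frac{c-a}{c-b},\qquad z'^N=\frac{c'-a}{c'-b}.$$
Let $w(y)$ be the branch of $\big((y-a)/(y-b)\big)^{1/N}$ near infinity with $w(\infty)=1$. Continuing $w$ along a tail $\omega$ to $c$ gives a value $\zeta^{n(\omega)}z$, with $n(\omega)\in\mathbb Z/N$. For a tail to $c'$, define $n(\omega)$ in the same way using $z'$.

**Lemma 3.2.** – *Let $v,v_1,v_2\in K$ have central $N$-th powers. Every block has a balanced marking, called its Kummer marking, with*
$$\rho(\omega)=\begin{cases}v&\text{if $\omega$ ends at $a$ or $b$},\\ v^{n(\omega)}v_1v^{-n(\omega)}&\text{if $\omega$ ends at $c$},\\ v^{n(\omega)}v_2v^{-n(\omega)}&\text{if $\omega$ ends at $c'$}.\end{cases}$$
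*It has the following properties.*

(i) *It is flat over any continuous family of blocks.*

(ii) *If $\{a,b\}$, $\{c\}$, $\{c'\}$ lie in disjoint discs and $|\arg z|,|\arg z'|<\pi/N$, then it is the sum of the constant markings $v,v_1,v_2$.*

(iii) *Suppose that $c$ and $c'$ come together at a point different from $a$ and $b$, and that $z'=\zeta z$ in the limit. Then it is fused around this point if and only if $v_2=v\,v_1v^{-1}$.*

*Proof.* Define $\rho$ by the formulas on a basic system. The four basic lassos have images $v$, $v^{N-1}$ and two central elements. For a loop $\gamma$, let $k(\gamma)$ be its winding number around $a$ minus its winding number around $b$. Then $\rho(\gamma)\equiv v^{k(\gamma)}$ modulo the centre, so $\rho$ is balanced. Continuation along $\gamma$ multiplies $w$ by $\zeta^{k(\gamma)}$, so $n(\gamma\omega)=k(\gamma)+n(\omega)$. By Lemma 2.1, the formulas hold for all tails.

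Assertion (i) holds because $n(\omega)$ is locally constant.

In (ii), $w$ is the principal root outside the segment $[a,b]$. Hence $n(\omega)=0$ for direct tails to $c$ or $c'$.

In (iii), let $\omega$ and $\omega'$ be tails to $c$ and $c'$ that agree until they are near the collision point. Then $\zeta^{n(\omega)}z=\zeta^{n(\omega')}z'$ in the limit, so $n(\omega)=n(\omega')+1$. Thus $\rho(\omega)=\rho(\omega')$ exactly when $v\,v_1v^{-1}=v_2$. ∎

The next lemma will force the $N$-th powers to be central.

**Lemma 3.3.** – *Consider a family of configurations over a path-connected space. Suppose that it is divided into clusters of total weight $N$, lying in disjoint discs $E_\kappa$ that vary continuously. Suppose also that the monodromy of the centres of these discs is the whole pure braid group.*

*Let $\rho$ be a flat family of markings onto $K$ which, for one value of the parameter, is fused in each $E_\kappa$. Then $\rho$ is the sum of constant markings $v_\kappa$, where the $v_\kappa$ generate $K$ and have central $N$-th powers.*

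*Proof.* Work at the given parameter. Choose disjoint arcs $\omega_\kappa$ from $R$ to the discs. Let $v_\kappa$ be the common value of the tails that follow $\omega_\kappa$ and remain in $E_\kappa$. The $v_\kappa$ generate $K$, and the lasso around $E_\kappa$ has image $v_\kappa^N$.

For $\kappa\ne\kappa'$, consider the full twist of these two discs around each other along $\omega_\kappa^{-1}\omega_{\kappa'}$. It is a pure braid. It replaces $\omega_\kappa$ by $\gamma^{\pm1}\omega_\kappa$, where $\gamma$ is the product of the two lassos in one of the two orders. By flatness, $v_\kappa$ commutes with $\rho(\gamma)$, hence with $v_{\kappa'}^N$.

So all the $v_\kappa^N$ are central, and $\rho$ is the stated sum at this parameter. Both families are flat, so they agree everywhere. ∎

## 4. The hypersurface attached to a presentation

Let $\Gamma$ be as in the Theorem. Choose $N\ge2$ such that the $N$-th power of every generator is central. By adding conjugates of the generators as new generators, we may assume that the relations are
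$$g_{k(\nu)}=g_{i(\nu)}\,g_{j(\nu)}\,g_{i(\nu)}^{-1},$$
where $\nu$ runs over a non-empty finite set. The powers $g_1^N,\dots,g_r^N$ are still central.

Let $I$ consist of $1,\dots,r$ and of three new indices $\nu_0,\nu_1,\nu_2$ for each $\nu$. The *links* are the pairs
$$\{i(\nu),\nu_0\},\qquad\{j(\nu),\nu_1\},\qquad\{k(\nu),\nu_2\}.$$

**Lemma 4.1.** – *There are polynomials $C_\kappa(x)$, $\kappa\in I$, of a common degree $\ell$ and with distinct leading coefficients, and there are distinct points $s_L$ (one for each link $L$) and $s_\nu$, with the following properties.*

(i) *At $s_L$, the two polynomials indexed by $L$ agree, and there is no other coincidence.*

(ii) *At $s_\nu$, the three differences of $C_{\nu_0},C_{\nu_1},C_{\nu_2}$ vanish to order exactly $N+1$, and there is no other coincidence.*

(iii) *The monodromy of the points $C_\kappa(x)$ is the whole pure braid group.*

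*Proof.* By the Zariski–Lefschetz theorem, a general affine line in $\mathbb C^I$ satisfies (iii). Finitely many loops in some closed disc generate its monodromy. So (iii) holds for every polynomial map that is close enough to this line on the disc.

Choose the points $s_L,s_\nu$ outside the disc. Runge's theorem with interpolation gives such a map with prescribed jets at these points, which secures (i) and (ii). Finally, add distinct small multiples of a monic polynomial of larger degree that vanishes to order $N+2$ at these points. ∎

From now on, $C_\kappa$ denotes the form $t^\ell C_\kappa(x/t)$. Put
$$\Delta:=\prod_{\kappa<\kappa'}(C_\kappa-C_{\kappa'}),\qquad \xi_\nu:=x-s_\nu t,\qquad \Delta_\nu:=\Delta/\xi_\nu^{3(N+1)}.$$
The form $\Delta_\nu$ is prime to $\xi_\nu$. For all $\kappa\ne\kappa'$,
$$\xi_\nu^{N+2}\Delta_\nu/(C_\kappa-C_{\kappa'})\quad\text{is a polynomial vanishing at the origin.}\tag{4.2}$$

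We now attach a cluster of total weight $N$ to each index. For $\kappa=1,\dots,r$, it is the single point $C_\kappa$, with weight $N$.

The three clusters of a relation $\nu$ will form a block. We omit the index $\nu$ from $\xi_\nu$ and from the objects defined next. Let $u$ be a new variable, and put
$$P:=C_{\nu_1}-C_{\nu_0},\qquad P':=C_{\nu_2}-C_{\nu_0}+u\,\xi^{N-1}\Delta_\nu,\qquad \lambda:=\Delta_\nu/\xi^N,$$
$$z:=1+\lambda P',\qquad z':=1+\lambda P.$$
With the notation $[z]:=(1+z+\dots+z^{N-1})/N$, define
$$a:=C_{\nu_0},\quad b:=a+(z^N-1)[z']P,\quad c:=a+z^N[z']P,\quad c':=a+z'^N[z]P'.$$
The clusters $\nu_0,\nu_1,\nu_2$ are $\{a,b\},\{c\},\{c'\}$, with the weights of a block.

Here $z'$ and $\xi z$ are polynomials, $\xi^{N+1}$ divides $P$, and $\xi^{N-1}$ divides $P'$. Hence $a,b,c,c'$ are polynomials in $x,t,u$. From $z^N-1=N\lambda P'[z]$ and $z'^N-1=N\lambda P[z']$ we get
$$\begin{gathered}c-b=\frac{z'^N-1}{N\lambda},\qquad c'-b=\frac{z^N-1}{N\lambda},\\ c-a=z^N(c-b),\qquad c'-a=z'^N(c'-b),\qquad b-a=N\lambda PP'[z][z'].\end{gathered}\tag{4.3}$$
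So $a,b,c,c',z,z'$ form a block wherever the four points are distinct. Note that $c=a$ when $\xi=0$, so the pole of $z$ is not such a place.

Let $(p_\alpha)$ be the family of all the points defined above. Let $\kappa(\alpha)$ be the cluster of $p_\alpha$, and let $d$ be the total weight. For $\alpha$ in the block $\nu$, the formulas give two divisibility properties.

**(4.4)** At $u=0$, the polynomials $z-1$ and $z'-1$ are divisible by $\xi\Delta_\nu$, and $p_\alpha-C_{\kappa(\alpha)}$ is divisible by $\xi^{N+2}\Delta_\nu$.

**(4.5)** The polynomial $p_\alpha-p_\alpha|_{u=0}$ is divisible by $u\Delta_\nu$.

For (4.5), the divisibility is clear after inverting $\xi$, and $\xi$ is prime to $u\Delta_\nu$.

Next we choose the collisions at which fusion is to occur. Define the polynomials
$$\mu_\nu:=\xi_\nu\,(z'_\nu-\zeta z_\nu),\qquad \mu:=\prod_L(x-s_Lt)\prod_\nu\mu_\nu,\qquad \Theta:=\prod_{\alpha<\beta}(p_\alpha-p_\beta).$$
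Let $\delta_0$ be obtained from $\Theta$ by removing all irreducible factors that divide $\mu$, with their full multiplicities. Put $\delta:=\delta_0^d$. Our hypersurface in $\mathbb C^5$ is defined by
$$f(x,t,u,\eta;y):=\prod_\alpha(y-p_\alpha)^{e_\alpha}-\eta\,\delta.\tag{4.6}$$

**Lemma 4.7.** – *The polynomial $f$ satisfies the hypotheses of Section 1, with $\tau=(t,u)$.*

*Proof.* All the $p_\alpha$ vanish at the origin. At $t=u=0$, the $C_\kappa$ are distinct multiples of $x^\ell$. By (4.2) and (4.4), $p_\alpha-C_{\kappa(\alpha)}$ has order greater than $\ell$. By (4.3), $b-a\not\equiv0$. Hence $\Theta$, and so $\delta$, does not vanish identically at $t=u=0$.

Let $d_0$ be the number of points $p_\alpha$. Where $\Theta\ne0$, the polynomial $h_p$ has $d-d_0$ critical points with value $0$, counted with multiplicity. Its other critical values $v_1,\dots,v_{d_0-1}$ are non-zero. The discriminant of $f$ is a constant times $(\eta\delta)^{d-d_0}\prod(v_j-\eta\delta)$. This gives (1.1). ∎

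We now choose a convenient slice. For given $x$ and $t$, put $\sigma:=\min_{\kappa\neq\kappa'}|C_\kappa-C_{\kappa'}|$. Let $E_\kappa$ be the closed disc with centre $C_\kappa$ and radius $\sigma/3$. Take a small adapted polydisc $D\times T\times H$, with $T$ so small that, for $\tau\in T$, all zeros of $\Delta$ lie inside $D$ and $\Theta$ has no zero on $\partial D$.

**Lemma 4.8.** – *If the polydisc is small enough, there are a point $\tau\in T$ satisfying Lemma 1.2 (ii), with $t\neq 0$, and disjoint closed discs $D_\nu\subset D$ centred at the points $s_\nu t$, such that the following hold for this $\tau$.*

(i) *Outside the interiors of the $D_\nu$, we have $|p_\alpha-C_{\kappa(\alpha)}|\le\sigma/4$, and $|z-1|,|z'-1|<1/N$ for every block.*

(ii) *The only zero of $\Delta$ in $D_\nu$ is $s_\nu t$. Over $D_\nu$, the points $p_\alpha$ and the discs $E_\kappa$ stay in fixed disjoint discs: one for the block $\nu$ and one for each other cluster.*

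(iii) *The polynomial $\mu_\nu$ has exactly one zero $x_\nu$ in $D$, and it is interior to $D_\nu$. At $x_\nu$, the block $\nu$ has $z'=\zeta z$ and $c=c'$, while $a,b,c$ are distinct.*

(iv) *Condition (2.2) holds. The points $s\in S$ with $\delta(s)\ne0$ are exactly the $s_Lt$ and the $x_\nu$.*

*Proof.* By (4.2) and (4.4), we may take the polydisc so small that, at $u=0$,
$$|p_\alpha-C_{\kappa(\alpha)}|\le\sigma/5,\qquad |z-1|,\ |z'-1|\le1/(2N).$$
Fix any small $t\neq0$. By Lemma 4.1 (ii), small discs $D_\nu$ satisfy (ii) at $u=0$, and hence for small $u$.

Outside the interior of $D_\nu$, the function $\Delta_\nu/\sigma$ is bounded and $z_\nu$ is continuous in $u$. Also $z'_\nu$ does not depend on $u$. So (4.5) gives (i) for small $u$.

At $u=0$, the function $z'-\zeta z$ has no zero on $D$, so $\mu_\nu$ has only the simple zero $s_\nu t$. For small $u\ne0$, Rouché's theorem gives a single zero $x_\nu$, interior to $D_\nu$. It differs from $s_\nu t$, where $\mu_\nu=-\zeta u\Delta_\nu^2\ne0$.

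Hence, at $x_\nu$, we have $z'=\zeta z$, and $\lambda$ and $P$ are finite and non-zero. Thus $0<|z'-1|<1/N$, and $z^N=z'^N\notin\{0,1\}$. Now (4.3) gives (iii).

For each small $t\ne0$, we have allowed all sufficiently small $u\ne0$. No proper analytic subset of $T$ contains all these points. So we can choose $\tau$ among them such that Lemma 1.2 (ii) holds and the coprime polynomials $\delta_0$ and $\mu$ have no common zero in $x$.

The zeros of $\mu$ are the $s_Lt$ and the $x_\nu$. They lie in $S$ by (i) and (iii), and $\delta$ does not vanish at them. At any other point of $S$, $\delta_0$ vanishes to the same order as $\Theta$. Since $\varrho(p(x))\ge\mathrm{const}\cdot|\Theta|$ on $D$, the quotient $\delta/\varrho^d$ is bounded near such a point. This proves (iv). ∎

## 5. The local group of the hypersurface – Main result

**Theorem 5.1.** – *The local group of the polynomial (4.6) is isomorphic to $\Gamma$. The meridians correspond to the conjugates of $g_1,\dots,g_r$.*

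This implies the Theorem of the introduction: by Theorem 1.3, applied twice, we may restrict $f$ to a general linear subspace of dimension three.

*Proof of Theorem 5.1.* Fix $\tau$ as in Lemma 4.8. By Lemma 1.2, the local group is $\pi_1(U)$, where $U$ is the space of Proposition 2.3. Let $D^\circ$ be the complement in $D$ of $S$ and of the interiors of the $D_\nu$. It is connected. By Lemma 4.8 (i), $\Delta$ has no zero on $D^\circ$, and each cluster lies inside its disc $E_\kappa$ there.

*First we construct flat families.* Let $K$ be a group, and let $v=(v_\kappa)_{\kappa\in I}$ be elements of $K$ with central $N$-th powers. Define markings $\rho^v$ as follows.

- Over $D^\circ$, take the sum of the constant markings $v_\kappa$.
- Over $D_\nu\setminus S$, use the discs of Lemma 4.8 (ii). Take the sum of the Kummer marking of the block $\nu$, with values $v_{\nu_0},v_{\nu_1},v_{\nu_2}$, and of the constant markings $v_\kappa$ of the other clusters.

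The two definitions agree over $\partial D_\nu$, by Lemmas 4.8 (i) and 3.2 (ii). So $\rho^v$ is a flat family over $D\setminus S$.

At $s_Lt$, every point $p_\alpha$ equals $C_{\kappa(\alpha)}$, and only the two centres indexed by $L=\{\kappa,\kappa'\}$ coincide. Hence $\rho^v$ is fused at $s_Lt$ if and only if
$$v_\kappa=v_{\kappa'}.\tag{5.2}$$
At $x_\nu$, the clusters outside the block $\nu$ lie in separate discs and carry constant markings, so they impose no condition. By Lemmas 4.8 (iii) and 3.2 (iii), $\rho^v$ is fused at $x_\nu$ if and only if
$$v_{\nu_2}=v_{\nu_0}v_{\nu_1}v_{\nu_0}^{-1}.\tag{5.3}$$

*Next we identify the universal family.* Take $K=\pi_1(U)$, and let $\rho$ be the flat family corresponding to the identity of $K$. It is fused at a link point $s_Lt$. As $x$ tends to this point, each disc $E_\kappa$ shrinks to one of the points $p_\alpha(s_Lt)$. So $\rho$ is fused in each $E_\kappa$ for $x$ near $s_Lt$.

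The group $\pi_1(D^\circ)$ maps onto the fundamental group of the complement of the zeros of $\Delta$ in the $x$-line. By Lemma 4.1 (iii), the monodromy of the centres over $D^\circ$ is therefore the whole pure braid group.

Lemma 3.3 now applies. It gives meridians $v_\kappa$, which generate $\pi_1(U)$ and have central $N$-th powers, such that $\rho=\rho^v$ over $D^\circ$. By flatness, this equality holds over $D\setminus S$. Since $\rho$ is fused at all the $s_Lt$ and $x_\nu$, the $v_\kappa$ satisfy (5.2) and (5.3).

*Finally we compare.* In any group, let $v'=(v'_\kappa)$ be elements with central $N$-th powers that satisfy (5.2) and (5.3). By Lemma 4.8 (iv) and Proposition 2.3, the family $\rho^{v'}$ defines a homomorphism from $\pi_1(U)$ sending each $v_\kappa$ to $v'_\kappa$. Hence $\pi_1(U)$ is presented by the generators $v_\kappa$, the relations (5.2) and (5.3), and the centrality of the $v_\kappa^N$.

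Use (5.2) to eliminate the generators $v_{\nu_0},v_{\nu_1},v_{\nu_2}$. Then (5.3) becomes the $\nu$-th relation of $\Gamma$, and the centrality relations already hold in $\Gamma$. So $v_i\mapsto g_i$ is an isomorphism.

Every component of $f^{-1}(0)$ meets a general line parallel to the $y$-axis. Hence every meridian is conjugate to some $m_\omega$, and so to some $v_i$. ∎

## 6. Orbifold groups, Milnor fibres and higher homotopy groups

In this section all germs are reduced. The Milnor fibre $F$ of a germ is then connected. By the Milnor fibration [Mi], $\pi_1(F)$ is the kernel of the map from the local group to $\mathbb Z$ that sends every meridian to $1$. We take the monodromy to be conjugation by a meridian.

**Corollary 6.1.** – *Let $N\ge2$. A group is the quotient of a local group by the $N$-th powers of its meridians if and only if it has a finite presentation consisting of Wirtinger relations and of the relations $g_i^N=1$ for all $i$.*

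*Proof.* Necessity follows from Section 1. For sufficiency, replace the relations $g_i^N=1$ by the Wirtinger relations $g_j=g_i^Ng_jg_i^{-N}$, and apply the Theorem. ∎

**Corollary 6.2.** – *Every finitely presented group generated by elements of finite order is the quotient of a local group by a finitely generated central subgroup.*

*Proof.* Write the group as $\mathbb F/\mathcal R$, where $\mathbb F$ is free on finitely many elements $g_i$ whose images have finite order. Let $r_1,\dots,r_m$ normally generate $\mathcal R$. The group $\mathbb F/[\mathbb F,\mathcal R]$ has the Wirtinger presentation $g_i=r_jg_ir_j^{-1}$. Its subgroup $\mathcal R/[\mathbb F,\mathcal R]$ is central, is generated by the $r_j$, and contains a positive power of each $g_i$. ∎

The next lemma, and the homological condition in Corollary 6.4, are adapted from Simon [Si].

**Lemma 6.3.** – *Let $\Pi$ be finitely presented, and generated by elements $g_1,\dots,g_r$ with central $N$-th powers. Suppose that the distinct conjugacy classes of the $g_i$ give a basis of $H_1(\Pi)$.*

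*Then there is a central extension $1\to Z\to\Gamma\to\Pi\to1$, where $\Gamma$ is a local group whose meridians are the conjugates of lifts of the $g_i$. The transgression $H_2(\Pi)\to Z$ is onto, and it kills $g_i\wedge c$ whenever $c$ commutes with $g_i$.*

*Proof.* Write $\Pi=\mathbb F/\mathcal R$, with $\mathbb F$ free on the $g_i$. Start from $\mathbb F/[\mathbb F,\mathcal R]$. For each pair of generators that are conjugate in $\Pi$, add one Wirtinger relation expressing this. We obtain a central extension of $\Pi$ with finitely generated kernel, which induces an isomorphism on $H_1$. By the five-term exact sequence, its transgression is onto.

Up to sign, the transgression sends $g_i\wedge c$ to the commutator of $g_i$ with a lift of $c$. Finitely many of these commutators generate the same subgroup as all of them. Killing them adds finitely many Wirtinger relations, and gives $\Gamma$. The case $c=g_j^N$ shows that each $g_j^N$ is central in $\Gamma$. So the Theorem applies. ∎

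**Corollary 6.4.** – *Let $G$ be a finitely presented group, and let $\phi$ be an automorphism of finite order. Put $\Pi:=G\rtimes_\phi\langle m\rangle$, with $m$ of infinite order. The pair $(G,\phi)$ is the fundamental group of the Milnor fibre of an irreducible germ, with the action of a meridian, if and only if*

(i) *$G$ is normally generated by the elements $g^{-1}\phi(g)$, and*

(ii) *$H_2(\Pi)$ is generated by the classes $m\wedge c$, where $c$ commutes with $m$.*

*The germ can then be taken in $\mathbb C^3$. Condition (ii) follows from (i) if $H_2(G)=0$.*

*Proof.* Condition (i) says that $m$ normally generates $\Pi$. In that case $H_1(\Pi)=\mathbb Z$, and finitely many conjugates of $m$ generate $\Pi$. If (ii) also holds, Lemma 6.3 gives $Z=0$. So $\Pi$ is a local group with meridian $m$, and the germ is irreducible because $H_1(\Pi)=\mathbb Z$.

Conversely, let $\Pi$ be the local group of an irreducible germ. It has a Wirtinger presentation whose generators are conjugate to $m$, which gives (i). We may assume that $g_1=m$. Choose $r-1$ relations that connect all the generators. Using them, rewrite each other relation as $[m,c]=1$. The chosen relations have independent exponent sums. So the second homology group of the presentation complex is spanned by the tori of the other relations, which gives (ii).

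Finally, (i) makes $\phi-1$ surjective, hence bijective, on the finitely generated group $H_1(G)$. By the Wang sequence, $H_2(G)$ then maps onto $H_2(\Pi)$. ∎

**Examples 6.5.** – (a) Let $G$ be finitely presented, with $H_1(G)=H_2(G)=0$. Then $G\times G$ is the fundamental group of a Milnor fibre: let $\phi$ exchange the factors. If $G$ is normally generated by an element of finite order, then $G$ itself occurs: let $\phi$ be conjugation by that element. This applies to Thompson's group $V$, which is finitely presented, simple, has torsion, and is acyclic by [SW].

(b) Take a Wirtinger presentation of the group of a knot in $S^3$, and make the $N$-th powers of the meridians central. The kernel of the map to $\mathbb Z$ becomes the fundamental group of the $N$-fold cyclic branched cover. By the Theorem, this is the fundamental group of a Milnor fibre. For a hyperbolic knot and large $N$, the cover is a closed hyperbolic $3$-manifold. Its group is not quasi-projective, by [FS].

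**Corollary 6.6.** – *Let $M$ be a finitely generated abelian group, and let $\psi$ be an automorphism of finite order. The pair $(M,\psi)$ is the group $H_1(F)$ of a germ, with its monodromy, if and only if $M/(\psi-1)M$ is torsion-free. The germ can be taken in $\mathbb C^3$.*

*Proof.* By the Wang sequence, $M/(\psi-1)M$ embeds in the free abelian group $H_1(B\setminus X)$. This proves necessity.

Conversely, put $\Pi:=M\rtimes_\psi\langle m\rangle$. Choose generators $a_i$ of $M$, consisting of lifts of a basis of $M/(\psi-1)M$ and of elements of $(\psi-1)M$. Then $m$ and the $a_im$ generate $\Pi$. If $\psi^N=1$, their $N$-th powers are central. If $a_i\in(\psi-1)M$, then $a_im$ is conjugate to $m$. So Lemma 6.3 applies.

For the resulting germ, $\pi_1(F)$ is a central extension of $M$ by $Z$. By the Wang sequence, $H_2(\Pi)$ is generated by the image of $H_2(M)$ and by the classes $m\wedge a$ with $\psi(a)=a$. Hence $Z$ is the image of $H_2(M)=\Lambda^2M$, which is the commutator subgroup of $\pi_1(F)$. Thus $H_1(F)=M$. ∎

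**Corollary 6.7.** – *Let $k\ge2$. Let $M$ and $\psi$ be as above, and suppose that $M/(\psi+(-1)^k)M$ is torsion-free. Then there is a hypersurface germ $X\subset\mathbb C^{k+2}$, with singular locus of dimension at most one, such that*
$$\pi_1(B\setminus X)=\mathbb Z,\qquad \pi_j(B\setminus X)=0\ \ (1<j<k),\qquad \pi_k(B\setminus X)=M,$$
*and a meridian acts on $M$ by $\psi$.*

*Proof.* Corollary 6.6 gives a germ $f$ on $\mathbb C^3$ with $H_1(F)=M$ and monodromy $(-1)^{k-1}\psi$. Let $X$ be defined by $f+y_1^2+\dots+y_{k-1}^2$. By the join theorem [Sa], its Milnor fibre is the $(k-1)$-fold suspension of $F$, and the monodromy on reduced homology is multiplied by $(-1)^{k-1}$. This fibre is $(k-1)$-connected. The Hurewicz theorem and the homotopy sequence of the Milnor fibration give the result. ∎

**Remark 6.8.** – The Theorem fails if one only asks that the product of the generators be central. Let
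$$G:=\langle g_1,g_2\mid g_1=w\,g_1w^{-1}\rangle,\qquad w:=g_2^2\,g_1\,g_2^{-1}.$$
The group $\mathbb Z\times G$ is obtained, by adding one Wirtinger relation, from the local group $\langle g_1,g_2,g_3\mid g_1g_2g_3\text{ central}\rangle$ of three concurrent lines.

The Fox derivative $\partial w/\partial g_2$ abelianizes to $1+t_2-t_1t_2$. It follows that the first cohomology jump locus of $\mathbb Z\times G$ has a component given by the curve $1+t_2-t_1t_2=0$, in the torus of characters that are trivial on the factor $\mathbb Z$. This curve is not a translate of a subtorus. By [BW], $\mathbb Z\times G$ is not a local group.

The description of the local groups whose meridians have infinite order modulo the centre remains open.
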